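\documentclass[12pt,leqno]{article}
\usepackage{amssymb, amsmath, amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cD}{\mathcal D}

\begin{document}

\title{A counting proof of Frankl's theorem\\ on the binomial norm}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Give each $k$-element subset of $[n]=\{1,\dots,n\}$ the weight $1/\binom nk$, and write $\|\cF\|$ for the total weight of a family $\cF$.
Frankl proved that if $\|\cF_1\|+\dots+\|\cF_s\|>(s-1)(n+1)$, then one can pick pairwise disjoint sets, one from each family.
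We give a one-paragraph proof, which consists of exchanging two adjacent blocks of a permutation.
It needs no induction and no auxiliary inequality.
As a by-product we determine the extremal families for $s\ge 3$.
\end{abstract}

\section{Introduction}
\label{sec:1}

Throughout, $[n]=\{1,\dots,n\}$, and a family is a collection of subsets of $[n]$.
The LYM inequality says that the sum of $1/\binom n{|F|}$ over the members of an antichain is at most $1$.
Lubell \cite{L} proved it in a few lines by counting permutations.
The aim of this note is to do the same for a theorem of Frankl \cite{F} on disjoint sets, which concerns the same sum.

\begin{definition}
The \emph{binomial norm} and the \emph{relative measure} of a family $\cF\subset 2^{[n]}$ are
\[
\|\cF\|=\sum_{F\in\cF}1\Bigm/\binom n{|F|}
\qquad\text{and}\qquad
\varrho(\cF)=\frac{\|\cF\|}{n+1}.
\]
\end{definition}

\begin{definition}
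We call $\cF_1,\dots,\cF_s$ \emph{cross-dependent} if, whenever $F_i\in\cF_i$ for $1\le i\le s$, we have $F_i\cap F_j\ne\emptyset$ for some $i\ne j$.
\end{definition}

\begin{example}[\cite{F}]
\label{ex:threshold}
Take $Y\subset[n]$ and nonnegative integers $t_1,\dots,t_s$ with sum $|Y|+1$.
The families $\cG_i=\{G\subset[n]:|G\cap Y|\ge t_i\}$ are cross-dependent, and $\varrho(\cG_i)=1-t_i/(|Y|+1)$.
So their relative measures add up to $s-1$.
\end{example}

Frankl showed that no cross-dependent families do better.

\begin{theorem}[{\cite[Theorem 1.6]{F}}]
\label{th:main}
All cross-dependent families $\cF_1,\dots,\cF_s\subset2^{[n]}$ satisfy
\begin{equation}
\label{eq:main}
\varrho(\cF_1)+\dots+\varrho(\cF_s)\le s-1.
\end{equation}
\end{theorem}

Taking all the families equal gives the following.

\begin{corollary}[\cite{F}]
If $\cF$ has no $s$ pairwise disjoint members (repetitions allowed), then $\varrho(\cF)\le (s-1)/s$.
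\end{corollary}

From these bounds Frankl derived Kleitman's theorem \cite{Kl} on the size of such a family, as well as a theorem of Frankl and Kupavskii \cite{FK} on the total size of cross-dependent families.
Liu and Yu \cite{LY} later used Theorem~\ref{th:main} to obtain analogues for subspaces.
For recent work on the binomial norm see Wu and Feng \cite{WF}.

The only earlier proof of Theorem~\ref{th:main} that we know is the one in \cite{F}.
It establishes \eqref{eq:main} together with a multi-layered inequality by induction on $n$, using a probabilistic Transfer Lemma to pass to a smaller ground set.
We replace all of this by one explicit injection.

Several ingredients are old.
The count of permutations is Lubell's.
Cutting a permutation into blocks, one for each family, is used in \cite{F} with blocks of prescribed lengths, extending an inequality of \cite{Kl}.
We cut off the shortest acceptable block instead, as in the moving-knife method of fair division \cite{DS}.
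This is also akin to repeating Frankl's induction step, which hands a random element to a family not containing $\emptyset$.
Our blocks are recovered in the way one decodes a prefix code.
What appears to be new is the exchange \eqref{eq:swap}.

Section~\ref{sec:2} contains the whole proof of Theorem~\ref{th:main} and relies on nothing else.
The other two sections are supplements.
In Section~\ref{sec:3} we show that Example~\ref{ex:threshold} is essentially the only case of equality for $s\ge3$.
In Section~\ref{sec:4} we recover the three extensions of \eqref{eq:main} given in \cite{F}.

\section{The proof of the main result}
\label{sec:2}

A \emph{word} is an arrangement of $1,\dots,n$ and an extra letter $*$ in a row.
A \emph{block} is a possibly empty run of consecutive letters, and we write $u\in\cF$ if the set of letters of the block $u$ belongs to $\cF$.
The \emph{head} of a word is the block of all letters before $*$.
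There are $(n+1)!$ words, and a given set $F\subset[n]$ forms the head of $|F|!\,(n-|F|)!$ of them.
Therefore
\begin{equation}
\label{eq:head}
\varrho(\cF)\ \text{ is the proportion of words whose head is in }\cF.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Given a word, cut off its shortest initial block $u_1\in\cF_1$, then the shortest initial block $u_2\in\cF_2$ of what is left, and so on.
The blocks are disjoint, so by cross-dependence we get stuck at some step $i\le s$.
Call $i$ the \emph{type} of the word.
No $u_j$ contains $*$, so a word of type $i$ reads $u_1\cdots u_{i-1}\,a*b$, where $a\notin\cF_i$.
Move $a\,*$ to the front:
\begin{equation}
\label{eq:swap}
u_1\cdots u_{i-1}\;a*b\ \longmapsto\ a*u_1\cdots u_{i-1}\;b.
\end{equation}
For fixed $i$ this map is injective.
Indeed, each $u_j$ is in $\cF_j$ while its shorter initial blocks are not, so we get back $u_1,\dots,u_{i-1}$ by cutting the new word according to the same rule, starting just after $*$.
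The head of the new word is not in $\cF_i$.
Hence, by \eqref{eq:head}, the proportion of words of type $i$ is at most $1-\varrho(\cF_i)$.
Every word has a type, so
\[
1\le\sum_{1\le i\le s}\bigl(1-\varrho(\cF_i)\bigr),
\]
which is \eqref{eq:main}.
\end{proof}

\section{The case of equality}
\label{sec:3}

The values in Example~\ref{ex:threshold} follow from \eqref{eq:head}, since $*$ is equally likely to have each of the $|Y|+1$ possible ranks among the letters of $Y\cup\{*\}$.

Suppose now that equality holds in \eqref{eq:main}.
Adding supersets of members preserves cross-dependence, so each $\cF_i$ is an up-set, that is, closed under taking supersets.
In particular, a family containing $\emptyset$ equals $2^{[n]}$ and can be dropped from the list.
For $s=2$ there are many extremal pairs: take any up-set $\cF_1$ and $\cF_2=\{F:[n]\setminus F\notin\cF_1\}$.
With more families this freedom disappears.
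We have not seen the next statement in the literature.

\begin{theorem}
\label{th:equality}
Let $s\ge3$, and let $\cF_1,\dots,\cF_s$ be cross-dependent families, none containing $\emptyset$.
If equality holds in \eqref{eq:main}, then they are the families of Example~\ref{ex:threshold} for some $Y$ and $t_1,\dots,t_s$.
\end{theorem}

\begin{proof}
By equality, every word whose head is not in $\cF_s$ is an image under \eqref{eq:swap} with $i=s$.
In other words:
\begin{equation}
\label{eq:onto}
\begin{gathered}
\text{if $R\notin\cF_s$, then the first $s-1$ cuts succeed}\\
\text{on every arrangement of $[n]\setminus R$.}
\end{gathered}
\end{equation}
This remains true after any renumbering of the families.

Write $A+x$ for $A\cup\{x\}$ and $A-x$ for $A\setminus\{x\}$.
Call a partition $[n]=A_1\sqcup\dots\sqcup A_s\sqcup X$, with empty parts allowed, \emph{tight} if $|X|=s-1$ and $A_i\notin\cF_i$ for all $i$.
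To obtain one, apply \eqref{eq:onto} with $R=\emptyset$.
Put the last letters of $u_1,\dots,u_{s-1}$ into $X$, the other letters of $u_i$ into $A_i$, and the uncut letters into $A_s$.
Here $A_s\notin\cF_s$ by cross-dependence.

\begin{claim}
\label{cl:tight}
In a tight partition the following hold for every $x\in X$.

{\rm (i)} $A_i+x\in\cF_i$ for all $i$.

{\rm (ii)} If $z\in A_i$ and $j\ne i$, then $A_j+z\in\cF_j$ if and only if $A_i-z+x\notin\cF_i$.
\end{claim}

\begin{proof}[Proof of the claim]
(i) We may assume $i=s-1$.
List $X$ as $x_1,\dots,x_{s-1}=x$, and apply \eqref{eq:onto} to $R=A_s$ and an arrangement $A_1x_1\cdots A_{s-1}x_{s-1}$.
No subset of $A_j$ is in $\cF_j$.
So, for $j=1,\dots,s-1$ in turn, $u_j$ cannot end before $x_j$.
Thus $u_{s-1}$ lies inside $A_{s-1}+x$, and this set is in $\cF_{s-1}$.

(ii) If $A_i-z+x\notin\cF_i$, then exchanging $z$ and $x$ gives a tight partition, and (i) yields $A_j+z\in\cF_j$.
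If both $A_i-z+x\in\cF_i$ and $A_j+z\in\cF_j$, then add one element of $X-x$ to each of the other $s-2$ parts.
By (i), this contradicts cross-dependence.
\end{proof}

By the claim, for each $z\in[n]$ the truth of $A_j+z\in\cF_j$ is the same for all $j$ with $z\notin A_j$.
Let $Y$ be the set of those $z$ for which it is true, so that $X\subset Y$.
Each of the following operations keeps the partition tight.
We check that neither changes $Y$.

(a) \emph{Exchange an element of $A_i\cap Y$ with an element of $X$.}
As $s\ge3$, every element of $[n]$ lies outside some $A_h$ with $h\ne i$, and can be tested against this unchanged part.

(b) \emph{Move an element of $A_i\setminus Y$ to another part $A_j$.}
Choose $h\ne i,j$.
Test the elements outside $A_h$ against $A_h$, which is unchanged.
Test those of $A_h\cap Y$ against $A_j$, which grows, and those of $A_h\setminus Y$ against $A_i$, which shrinks.

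Put $t_i=|A_i\cap Y|+1$, so that $t_1+\dots+t_s=|Y|+1$.
Fix $i$ and a set $B\subset Y$ of size $t_i-1$.
Using (a) we can bring the elements of $B\setminus A_i$ into $A_i$ one by one through $X$, until $A_i\cap Y=B$.
Using (b) we can then move all of $[n]\setminus Y$ into $A_i$.
Hence $B\cup([n]\setminus Y)\notin\cF_i$ for every such $B$.
Since $\cF_i$ is an up-set, $\cF_i\subset\cG_i$.
Both lists of families have total relative measure $s-1$, so $\cF_i=\cG_i$ for all $i$.
\end{proof}

In particular, for $s\ge3$ the families with no $s$ pairwise disjoint members and $\varrho(\cF)=(s-1)/s$ are exactly the families $\{F:|F\cap Y|\ge t\}$ with $|Y|=st-1$.

\section{Applications}
\label{sec:4}

We begin with the multi-layered inequality, which drives the induction in \cite{F} and is now a corollary.
Let $\varphi_i(k)$ be the proportion of the $k$-element subsets of $[n]$ that belong to $\cF_i$.

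\begin{corollary}[\cite{F}]
Let $\cF_1,\dots,\cF_s$ be cross-dependent, and write $n=k_1+\dots+k_s+r$ as a sum of nonnegative integers.
Then
\[
\sum_{1\le i\le s}\ \sum_{0\le j\le r}\varphi_i(k_i+j)\le(s-1)(r+1).
\]
\end{corollary}

\begin{proof}
Form $\cH_i$ from $\cF_i$ by deleting all sets of size less than $k_i$ and adding all sets of size more than $k_i+r$.
Pairwise disjoint sets $H_i\in\cH_i$ would satisfy $|H_i|\le n-\sum_{j\ne i}k_j=k_i+r$, and hence $H_i\in\cF_i$, for all $i$.
So $\cH_1,\dots,\cH_s$ are cross-dependent, and their norms add up to at most $(s-1)(n+1)$.
The added layers contribute $\sum_i(n-k_i-r)=(s-1)(n-r)$ to this sum.
Subtracting this amount gives the result.
\end{proof}

Finally, let $\cF_1,\dots,\cF_s$ be arbitrary, and let $\cD$ consist of the subsets of $[n]$ that contain pairwise disjoint sets $F_1\in\cF_1,\dots,F_s\in\cF_s$.
In the proof of Section~\ref{sec:2} some words may now have no type, because all $s$ cuts succeed.
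The head of such a word is in $\cD$, and the bound for each type is unchanged.
Thus $1\le\varrho(\cD)+\sum_i(1-\varrho(\cF_i))$, that is,
\begin{equation}
\label{eq:D}
\|\cD\|\ge\|\cF_1\|+\dots+\|\cF_s\|-(s-1)(n+1).
\end{equation}
If $\cF_1$ is an up-set, then $\cD$ is the family of all disjoint unions $F_1\sqcup\dots\sqcup F_s$ with $F_i\in\cF_i$, and \eqref{eq:D} is Theorem~2.4 of \cite{F}.
If every such disjoint union has more than $d$ elements, where $0\le d\le n$, then $\|\cD\|\le n-d$.
In this case \eqref{eq:D} gives $\sum_i\|\cF_i\|\le s(n+1)-(d+1)$, which is Theorem~2.2 of \cite{F}.

\end{document}
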